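\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mg}{\mu_\Gamma^+}

\title{The $\sigma_k$-Loewner--Nirenberg problem on Riemannian manifolds: the optimal range beyond $k=\frac n2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

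\begin{abstract}
Let $(M^n,g_0)$, $n\geq3$, be a compact Riemannian manifold with boundary. Duncan and Nguyen solved the fully nonlinear Loewner--Nirenberg problem on $M$ for cones $\Gamma$ with $\mg>1-\delta$, where $(-\mg,1,\dots,1)\in\partial\Gamma$ and $\delta>0$ comes from a compactness argument. We determine the size of $\delta$. If $|\sec|\leq1$, the principal curvatures of $\partial M$ are at least $-h$ with $h\geq 1$, and the inradius is at most $d$, then one can take
\[
\delta=\frac{e^{-d}}{9(1+\log h)}.
\]
For large $d$ this is optimal up to an absolute factor, for every cone and in every dimension. In particular, for $k>\frac n2$ and $h=1$, the critical inradius for the $\sigma_k$ problem is $\log\frac{k}{2k-n}+O(1)$. Under the Ricci curvature hypotheses of Duncan and Nguyen, several of which we remove, the best $\delta$ decays exponentially in the diameter, and it can be chosen independently of the injectivity radius exactly when $n=3$. Finally, for $k>\frac n2$, the problem is solvable on all smooth domains of a closed manifold of positive Yamabe invariant if and only if that manifold is locally conformally flat.
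\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The interior of a compact Riemannian manifold with boundary, of dimension $n\geq 3$, carries a complete conformal metric of constant negative scalar curvature. This is due to Loewner \& Nirenberg \cite{LN74} for Euclidean domains and to Aviles \& McOwen \cite{AM88} in general. This paper concerns the analogous statement for nonlinear functions of the Schouten tensor
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big).
\]
Let $\Gamma_k^+=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$. All pairs $(f,\Gamma)$ below are assumed to satisfy the usual conditions:
\begin{align}
&\Gamma\text{ is an open convex symmetric cone with }\Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\label{c1}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and $1$-homogeneous},\\
&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\quad f|_{\partial\Gamma}=0,\quad f(1,\dots,1)=1.\label{c3}
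\end{align}
Throughout, $(M,g_0)$ is a smooth, compact, connected Riemannian manifold of dimension $n\geq3$ with non-empty smooth boundary.\medskip

\noindent\textbf{The fully nonlinear Loewner--Nirenberg problem:} \textit{Find $g_u=u^{-2}g_0$ such that}
\begin{equation}\label{eq}
f(\lambda(-g_u^{-1}A_{g_u}))=\tfrac12,\quad\lambda(-g_u^{-1}A_{g_u})\in\Gamma\quad\text{in }M\setminus\partial M
\end{equation}
\textit{and}
\begin{equation}\label{bc}
u(x)/\dist_{g_0}(x,\partial M)\to1\quad\text{as }x\to\partial M.
\end{equation}

We call the problem \emph{solvable} if \eqref{eq} has a maximal locally Lipschitz viscosity solution satisfying \eqref{bc} and if, when $(1,0,\dots,0)\in\Gamma$, this solution is smooth and is the only continuous viscosity solution vanishing on $\partial M$. We say that there is \emph{no solution} if \eqref{eq} has no positive continuous viscosity solution at all, whatever its boundary behaviour.

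Solvability is governed by the number $\mg\in[0,n-1]$ of Li \& Nguyen \cite{LN14}, defined by $(-\mg,1,\dots,1)\in\partial\Gamma$. In the $\sigma_k$ problem $\Gamma=\Gamma_k^+$, $f$ is a multiple of $\sigma_k^{1/k}$, and $1-\mg=\frac{2k-n}k$. The main theorem of Duncan \& Nguyen \cite[Theorem 1.2]{DN} states that the problem is solvable when
\[
\mg>1-\delta(n,R_0,i_0,S_0,d_0,\sigma)\quad\text{and}\quad(M,g_0)\in\mathcal M^n_\sigma(R_0,i_0,S_0,d_0).
\]
This class is defined by the following conditions: the Ricci curvatures of $M$ and $\partial M$ lie in $[-R_0,R_0]$; the injectivity radii $i_M$, $i_{\partial M}$ and the boundary injectivity radius $i^b_M$ are at least $i_0$; the mean curvature satisfies $\|H\|_{C^{0,\sigma}}\leq S_0$; and $\operatorname{diam}M\leq d_0$. The constant $\delta>0$ is obtained by contradiction and is not estimated. The theorem therefore does not decide, for a given manifold, any given case $k>\frac n2$.

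Our aim is to find the true size of $\delta$ and the quantities on which it depends. We normalise the second fundamental form $\II$ of $\partial M$ to be positive for Euclidean balls, set $H=\tr\II$, and call $\max_M\dist(\cdot,\partial M)$ the \emph{inradius} of $M$.

\begin{defn}
For $d>0$ and $h\geq1$, let $\mathcal C^n(d,h)$ be the set of $n$-dimensional $(M,g_0)$ with $|\sec_{g_0}|\leq1$, $\II\geq-hg_0$ and inradius at most $d$.
\end{defn}

Every $(M,g_0)$ belongs to such a class after scaling. Our first two results go together.

\begin{thm}\label{A}
Let $(M,g_0)\in\mathcal C^n(d,h)$. The fully nonlinear Loewner--Nirenberg problem is solvable whenever
\[
\mg>1-\frac{e^{-d}}{9(1+\log h)}.
\]
If $h=1$, it is solvable whenever $\mg>1-\frac1{4(e^d-1)}$.
\end{thm}

\begin{thm}\label{B}
There is an absolute constant $C_*$ with the following property. For all $n\geq3$, $d\geq C_*$ and $h\geq1$ there exists $(M,g_0)\in\mathcal C^n(d,h)$ on which there is no solution for any $(f,\Gamma)$ with
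\[
\mg\leq1-\frac{C_*e^{-d}}{1+\log h}.
\]
\end{thm}

Since the constants are independent of $n$ and $\Gamma$, we obtain the following by inserting $1-\mg=\frac{2k-n}{k}$.

\begin{cor}
For $\frac n2<k\leq n$, let $D_{n,k}$ be the supremum of those $d$ for which the $\sigma_k$ problem is solvable on every member of $\mathcal C^n(d,1)$. Then
\[
\log\Big(1+\frac{k}{4(2k-n)}\Big)\leq D_{n,k}\leq\log\frac k{2k-n}+C_*.
\]
\end{cor}

We next turn to Ricci curvature bounds. Here $i_M\geq\ell$ means that, for each interior point $x$, the map $\exp_x$ is an embedding of the open ball of radius $\min\{\ell,\dist(x,\partial M)\}$. Likewise $i_M^b\geq\ell$ means that the normal exponential map is an embedding of $\partial M\times[0,\ell)$.

\begin{thm}\label{C}
There is a constant $C(n)$ such that the following holds. Suppose that $(M,g_0)$ has inradius at most $d$ and that, for some $\ell>0$,
\[
-\ell^{-2}g_0\leq\Ric_{g_0}\leq\ell^{-2}g_0,\qquad i_M\geq\ell,\qquad i_M^b\geq\ell,\qquad H\geq-\ell^{-1}.
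\]
Then the problem is solvable whenever $\mg>1-e^{-C(n)d/\ell}$.
\end{thm}

Theorem \ref{C} contains \cite[Theorem 1.2]{DN}. It assumes nothing about the intrinsic geometry of $\partial M$, only a lower bound on $H$, and no diameter bound. The next result shows that the exponential rate is the correct one even in the class of \cite{DN}, and settles the role of $i_0$.

\begin{thm}\label{D}
Let $n\geq3$ and $\sigma\in(0,1)$.
\begin{enumerate}[(a)]
\item Given $R_0,i_0>0$ and $S_0\geq0$, there is $c>0$ such that, for all large $d_0$, some member of $\mathcal M^n_\sigma(R_0,i_0,S_0,d_0)$ has no solution for any $(f,\Gamma)$ with $\mg\leq1-e^{-cd_0}$.
\item If $n=3$, the constant $\delta$ in \cite[Theorem 1.2]{DN} can be chosen to depend only on $R_0,S_0,d_0$.
\item If $n\geq4$, it cannot. There are $R_0,S_0,d_0$ such that, for every $\mu\in(0,1)$, some Ricci-flat member of $\bigcup_{i_0>0}\mathcal M^n_\sigma(R_0,i_0,S_0,d_0)$ has no solution for some $(f,\Gamma)$ with $\mg=\mu$.
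\end{enumerate}
\end{thm}

Our last result concerns domains in a fixed closed manifold, the setting of \cite[Theorem 1.5]{DN}. It shows that the logarithm in Theorem \ref{A} is not peculiar to specially built examples.

\begin{thm}\label{E}
Let $(N^n,g_0)$, $n\geq 3$, be closed and connected with positive Yamabe invariant, and consider cones with $(1,0,\dots,0)\in\partial\Gamma$.
\begin{enumerate}[(a)]
\item Suppose that the Weyl tensor (the Cotton tensor if $n=3$) is non-zero at $p$. There are $c,C,\ep_0>0$, depending only on $(N,g_0,p)$, such that for $0<\ep<\ep_0$ the problem on $N\setminus B_\ep(p)$ is solvable if $\mg>1-c/|\log\ep|$ and has no solution if $\mg\leq1-C/|\log\ep|$.
\item Fix $(f,\Gamma)$ with $\mg<1$, for instance the $\sigma_k$ problem with $k>\frac n2$. The problem is solvable on every smooth compact domain $M\subsetneq N$ if and only if $g_0$ is locally conformally flat.
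\end{enumerate}
\end{thm}

We now compare these results with earlier work. On Euclidean domains the problem was solved for all cones by Gonz\'alez, Li \& Nguyen \cite{GLN18}. On general manifolds, Gursky, Streets \& Warren \cite{GSW11} treated equations for the Ricci tensor, and Duncan \& Nguyen treated $\mg>1$ in \cite{DN23} before reaching $\mg>1-\delta$ in \cite{DN}. The latter paper builds on Yuan's construction of admissible metrics from functions without critical points \cite{Yuan}. More recently, Fang \& Gursky \cite{FG26} found topological obstructions to \emph{smooth} admissible metrics blowing up at the boundary. These do not obstruct viscosity solutions, and the case $k>\frac n2$ is recorded there as open.

\begin{rmk}
Theorem \ref{B} includes $n=3$, so the assertion of \cite[Remark 1.9]{DN} that the problem is solved in that dimension needs a restriction on the cone. The three-dimensional theorem in \cite{Yuan} gives negative sectional curvature, which corresponds to the cone $\{\lambda_i+\lambda_j>0\text{ for }i\neq j\}$, and for this cone $\mg=1$.
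\end{rmk}

\begin{rmk}
We do not determine the best numerical constant in Theorem \ref{A}. Nor do we claim optimality for small $d$, where Proposition \ref{exact} gives a larger range.
\end{rmk}

The proofs have two parts.
\begin{enumerate}
\item For existence we use the result of \cite{DN} that a continuous viscosity supersolution suffices (Theorem \ref{DNthm} below). We construct one from the distance to $\partial M$, across its cut locus, so that neither a Morse function nor a compactness theorem for manifolds with boundary is needed. Distance functions were used for a related purpose in \cite{GSW11}.
\item For non-existence we show that a bounded amount of curvature forces $-\log u$ to have a definite slope. When $\mg<1$, this slope obeys a Riccati inequality and becomes infinite within a controlled conformal distance. For related one-dimensional behaviour on the half-space, see \cite{DNa}.
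\end{enumerate}

Section \ref{s2} contains the proofs of Theorems \ref{A} and \ref{C}, Section \ref{s3} those of Theorems \ref{B} and \ref{D}, and Section \ref{s4} that of Theorem \ref{E}.

\section{Proof of Theorems \ref{A} and \ref{C}: existence with an explicit $\delta$}\label{s2}

\subsection{Reduction to a differential inequality}

For a metric $g$ and a $C^2$ function $\psi$, put
\[
W_g[\psi]=-A_{e^{2\psi}g}=\nabla^2\psi-d\psi\otimes d\psi+\tfrac12|d\psi|^2g-A_g.
\]
For a symmetric $2$-tensor $B$ we write $B\in\Gamma$ if $\lambda(g^{-1}B)\in\Gamma$; this depends only on the conformal class of $g$. If $B\in\Gamma$ and $B'\geq B$, then $B'\in\Gamma$ and the value of $f$ at $B'$ is at least its value at $B$.

A continuous metric $e^{2\phi}g$ satisfies $f\geq\ep$ in the viscosity sense if, whenever $\psi\in C^2$ touches $\phi$ from above at an interior point $x$,
\begin{equation}\label{visc}
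W_g[\psi]\in\Gamma\quad\text{and}\quad f(\lambda(g^{-1}W_g[\psi]))\geq\ep e^{2\phi}\quad\text{at }x.
\end{equation}
A viscosity solution of \eqref{eq} satisfies this with $\ep=\frac12$. We use the following result as it stands.

\begin{thm}[{Duncan \& Nguyen \cite[Theorem 1.7]{DN}}]\label{DNthm}
If some continuous metric on $M$ conformal to $g_0$ satisfies $f\geq\ep$ in the viscosity sense for some $\ep>0$, then the fully nonlinear Loewner--Nirenberg problem is solvable.
\end{thm}

\begin{lem}\label{key}
Let $\rho:M\to[0,D]$ and $K_1,K_2:[0,D]\to\R$ be continuous, and let $a\geq0$. Suppose that $\rho$ is touched from above at each interior point $x$ by a $C^2$ function $\rho_x$ such that, at $x$,
\begin{gather*}
|d\rho_x|\geq\tfrac18,\qquad A_{g_0}\leq a|d\rho_x|^2g_0,\\
\nabla^2\rho_x\leq|d\rho_x|^2\big(K_1(\rho)\,\nu\otimes\nu+K_2(\rho)(g_0-\nu\otimes\nu)\big),
\end{gather*}
where $\nu=d\rho_x/|d\rho_x|$. Suppose also that a positive function $q\in C^1([0,D])$ satisfies
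\begin{equation}\label{ode}
b:=\tfrac12q^2-K_2q-a>0,\qquad -q'-(K_1+K_2)q-2a>(1-\mg)\,b.
\end{equation}
Then the problem is solvable.
\end{lem}

\begin{proof}
Extend $q$ slightly beyond $[0,D]$, and set $\phi=-\int_0^\rho q$ and $\phi_x=-\int_0^{\rho_x}q$. Then $\phi_x$ touches $\phi$ from below at $x$. If $\psi$ touches $\phi$ from above at $x$, it follows that, at $x$,
\[
W_{g_0}[\psi]\geq W_{g_0}[\phi_x]\geq|d\rho_x|^2\big(\alpha\,\nu\otimes\nu+b\,(g_0-\nu\otimes\nu)\big),\qquad\alpha=-q'-\tfrac12q^2-K_1q-a.
\]
Condition \eqref{ode} says that $b>0$ and $\alpha+\mg b>0$, so $(\alpha,b,\dots,b)\in\Gamma$. The function $f(\alpha,b,\dots,b)$ has a positive minimum on $[0,D]$, and $\phi$ is bounded. Hence \eqref{visc} holds for some $\ep>0$, and Theorem \ref{DNthm} applies.
\end{proof}

In the rest of this section $r=\dist(\cdot,\partial M)$.

\subsection{Proof of Theorem \ref{A}}

We prove a more precise statement.

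\begin{prop}\label{exact}
Suppose that $\sec_{g_0}\geq-1$, $A_{g_0}\leq\frac32g_0$, $\II\geq-hg_0$ with $h>1$, and $r\leq d$. Define $s_0>0$ by $\coth s_0=h$, and let $s_1=s_0+d$. The problem is solvable if
\[
1-\mg<\delta(d,h):=\frac{\log\big(1+\frac1{8\sinh^2(s_1/2)}\big)}{\log\tanh(s_1/2)-\log\tanh(s_0/2)}.
\]
\end{prop}

\begin{proof}
We first recall the Hessian comparison theorem in the form needed. Let $\gamma:[0,l]\to M$ be a shortest unit speed geodesic from $\partial M$ to an interior point $x$, and let $j(t)=\cosh t+h\sinh t$. For small $v\in T_xM$, choose curves from $\partial M$ to $\exp_xv$ depending smoothly on $v$, equal to $\gamma$ when $v=0$, and with variation field $\frac{j(t)}{j(l)}v^\perp+\frac tlv^\top$. Here $v^\perp$ and $v^\top$ are the normal and tangential parts of $v$, extended along $\gamma$ by parallel transport. The lengths of these curves define a smooth function $\rho_x$ touching $r$ from above at $x$, with gradient $\gamma'(l)$. By the second variation formula,
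\[
\nabla^2\rho_x(v,v)\leq\frac{|v^\perp|^2}{j(l)^2}\Big(h+\int_0^l(j'^2+j^2)\Big)=\frac{j'(l)}{j(l)}|v^\perp|^2=\coth(l+s_0)|v^\perp|^2.
\]
We may thus use Lemma \ref{key} with $\rho=r$, $K_1=0$, $K_2=\coth s$ and $a=\frac32$, where $s=r+s_0\in[s_0,s_1]$.

Fix $\delta\in(0,\delta(d,h))$ with $\delta\geq1-\mg$. Define $z$ on $[s_0,s_1]$ by
\[
\log\Big(1+\frac2{z(s)}\Big)=\log\Big(1+\frac1{8\sinh^2(s_1/2)}\Big)-\delta\int_s^{s_1}\frac{dt}{\sinh t}.
\]
The right side is positive because $\delta<\delta(d,h)$. So $z$ is smooth and positive, and
\[
-z'=\delta\,\frac{z+z^2/2}{\sinh s},\qquad z(s_1)=8(\cosh s_1-1).
\]
Put
\[
\xi=\cosh s-1,\qquad y=z-5\xi,\qquad q=\frac{2\cosh s+y}{\sinh s}.
\]
Since $z$ decreases, $z\geq8\xi$, and so $y\geq3\xi>0$. The function $b$ in \eqref{ode} satisfies
\[
b\sinh^2s=y+\xi y+\tfrac12y^2-\tfrac32(2\xi+\xi^2),
\]
and therefore $0<b\sinh^2s<z+z^2/2$. Finally $(q\sinh s)'=z'-3\sinh s$, which gives
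\[
-q'-q\coth s-3=-\frac{z'}{\sinh s}=\delta\,\frac{z+z^2/2}{\sinh^2s}>\delta b\geq(1-\mg)b.
\]
This is \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For any orthonormal basis, $|\sec|\leq1$ implies
\[
A_{g_0}(e_1,e_1)=\frac1{n-1}\sum_{j>1}\sec(e_1,e_j)-\frac1{(n-1)(n-2)}\sum_{1<i<j}\sec(e_i,e_j)\leq\frac32.
\]
So Proposition \ref{exact} applies when $h>1$. The numerator of $\delta(d,h)$ is at least $\log(1+\frac12e^{-s_1})\geq\frac13e^{-d-s_0}$. The denominator is at most
\[
T:=\log\coth(s_0/2)=\log\big(h+\sqrt{h^2-1}\big)\leq\log2h.
\]
Since $e^{-s_0}=\tanh(T/2)\geq T/(2+T)$, we get
\[
\delta(d,h)\geq\frac{e^{-d}}{3(2+T)}\geq\frac{e^{-d}}{9(1+\log h)}.
\]
If $h=1$, we apply the proposition with $h'\downarrow1$. Then $s_0\to\infty$ and $\delta(d,h')\to\frac1{4(e^d-1)}$, which exceeds $\frac19e^{-d}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

By scaling we take $\ell=1$, so that $d\geq1$. In this subsection, constants depend only on $n$ unless stated otherwise. The Hessian comparison theorem is no longer available, and we construct a substitute for $r$.

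We use Anderson's local estimate for the harmonic radius under Ricci and injectivity radius bounds \cite{And90,HH97}. It gives $\theta\in(0,\frac1{10})$ such that each interior point $x$ is the centre of harmonic coordinates on $B(x,\theta t)$, $t=\min\{r(x),1\}$, in which
\begin{equation}\label{harm}
\big(\tfrac{10}{11}\big)^2(\delta_{ij})\leq(g_{ij})\leq\big(\tfrac{11}{10}\big)^2(\delta_{ij}),\qquad t|\partial g|+t^{3/2}[\partial g]_{C^{0,1/2}}\leq C.
\end{equation}

\begin{lem}\label{collar}
There exist $r_0=r_0(n)\in(0,\frac14)$ and a smooth function $\rho_1$ on $\{r\leq r_0\}$, equal to $r$ near $\partial M$, such that
\[
r^{-1}|\rho_1-r|+|d\rho_1-dr|+r|\nabla^2\rho_1|\leq\tfrac1{100}.
\]
\end{lem}

\begin{proof}
The function $r$ is smooth on $\{r<1\}$, where
\begin{equation}\label{ricc}
\partial_r\Delta r+|\nabla^2r|^2+\Ric(\partial_r,\partial_r)=0.
\end{equation}
Hence $\partial_r\Delta r\leq1-(\Delta r)^2/(n-1)$. Since $\Delta r=-H\leq1$ on $\partial M$, we have $\Delta r\leq2$. Since $\Delta r$ cannot reach $-\infty$ before $r=1$, we also have $\Delta r\geq-C$ on $\{r\leq\frac12\}$.

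Let $t=r(x)\in(0,\frac14]$. Multiply \eqref{ricc} by a cut-off function supported in $B(x,t/2)$ and integrate the first term by parts. With Bishop's volume bound this gives
\[
\int_{B(x,t/4)}|\nabla^2r|^2\leq Ct^{n-1}.
\]
Pass to the metric $t^{-2}g_0$, the rescaled harmonic coordinates, and the function $v=r/t$. Then $\|\nabla^2v\|_{L^2(B(x,\theta))}\leq Ct^{1/2}$. As $v$ and $\Delta v$ are bounded, interior elliptic estimates give $\|v\|_{C^{1,1/2}}\leq C$ on $B(x,3\theta/4)$. Let a subscript $\ep$ denote mollification at scale $\ep$ in these coordinates. In terms of the Christoffel symbols,
\[
\nabla_{ij}v_\ep=(\nabla_{ij}v)_\ep+(\Gamma_{ij}^k\partial_kv)_\ep-\Gamma_{ij}^k(\partial_kv)_\ep.
\]
By \eqref{harm}, on $B(x,\theta/2)$ we therefore have
\[
\|v_\ep-v\|_{C^1}\leq C\ep^{1/2},\qquad|\nabla^2v_\ep|\leq C\ep^{-n/2}t^{1/2}+C\ep^{1/2}.
\]
Take $\ep=t^{1/(n+1)}$, which is allowed for $t\leq t_0(n)$. Scaling back, we obtain a smooth function $r^x$ on $B(x,\theta t/2)$ with
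\begin{equation}\label{loc}
t^{-1}|r^x-r|+|dr^x-dr|+t|\nabla^2r^x|\leq Ct^{1/(2n+2)}.
\end{equation}
When $t$ is below a constant depending on $(M,g_0)$, the choice $r^x=r$ also satisfies \eqref{loc}, and we then use it.

Choose a maximal family of disjoint balls $B(x_j,\theta r(x_j)/40)$ with $0<r(x_j)\leq t_0$. The balls $B(x_j,\theta r(x_j)/10)$ cover $\{0<r\leq t_0\}$, and the balls $B(x_j,\theta r(x_j)/2)$ have bounded overlap by comparison of volumes. Cut-off functions in the charts \eqref{harm} give a partition of unity $\chi_j$ on $\{0<r\leq t_0\}$, subordinate to the latter balls, with $r|d\chi_j|+r^2|\nabla^2\chi_j|\leq C$. Set $\rho_1=\sum\chi_jr^{x_j}$. In the derivatives of $\rho_1$, we may replace $r^{x_j}$ by $r^{x_j}-r$ in every term in which $\chi_j$ is differentiated. So $\rho_1$ satisfies \eqref{loc} with $t=r$, and it remains to choose $r_0$ small.
\end{proof}

\begin{lem}\label{interior}
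There is a function $\rho_2$ on $\{r\geq r_0/4\}$ with $|\rho_2-r|\leq r_0/100$ which is locally the minimum of finitely many smooth functions $F$. These satisfy $|dF|\geq\frac14$ and $|\nabla^2F|\leq C$ wherever they attain the minimum.
\end{lem}

\begin{proof}
Let $r_1=\theta r_0/100$ and let $Y$ be a finite $\frac{r_1}{100}$-dense subset of $\{r\geq r_0/8\}$. For $y\in Y$, let $|x|_y$ be the Euclidean norm of $x$ in the chart \eqref{harm} centred at $y$. On $B(y,3r_1)$ it agrees with $\dist(x,y)$ up to a factor of at most $\frac{11}{10}$. Define
\[
F_y(x)=r(y)+|x|_y^2/r_1,\qquad\rho_2(x)=\min\{F_y(x):y\in Y,\ \dist(x,y)<3r_1\}.
\]
Move from $x$ a distance $0.4r_1$ along a shortest path to $\partial M$, and take $y\in Y$ within $r_1/100$ of the resulting point. This gives
\[
\rho_2(x)\leq r(x)-0.39r_1+(1.1\cdot0.41)^2r_1\leq r(x)-r_1/6.
\]
On the other hand, $F_y(x)\geq r(x)-\dist(x,y)+0.8\dist(x,y)^2/r_1$. Hence $|\rho_2-r|\leq r_1$, and every minimiser satisfies $\frac16r_1\leq\dist(x,y)\leq\frac54r_1$. The upper bound shows that $\rho_2$ is locally the minimum of a fixed finite family. The lower bound gives $|dF_y|\geq\frac13(\frac{10}{11})^2>\frac14$. The Hessian bound follows from \eqref{harm}.
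\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\rho$ be the minimum of those of the two functions $\rho_1$ and $\frac12\rho_2+\frac14r_0$ which are defined at the point in question. The first is the smaller near $\{r=r_0/4\}$ and the second is the smaller near $\{r=r_0\}$. Thus $\rho:M\to[0,2d]$ is continuous.

By Lemma \ref{collar}, $|\nabla^2\rho_1|/|d\rho_1|^2\leq1/(16\rho_1)$. Since $\rho_1$ is smooth up to $\partial M$, the same quotient is at most $1/(16\ep)$ for some $\ep\in(0,1)$ depending on $(M,g_0)$. It is therefore at most $1/(8(\rho_1+\ep))$. Together with Lemma \ref{interior}, this shows that $\rho$ satisfies the hypotheses of Lemma \ref{key} with
\[
K_1=K_2=\frac1{8s}+\Lambda,\qquad a=\Lambda,\qquad s=\rho+\ep\in(0,3d],
\]
for some $\Lambda=\Lambda(n)\geq1$. Set
\[
q=Qs^{-1}e^{-4\Lambda s},\qquad Q=(1+12\Lambda d)e^{12\Lambda d}\leq e^{24\Lambda d}.
\]
Then $q\geq s^{-1}+4\Lambda$, so $b=q(\frac q2-K_2)-\Lambda>0$. Moreover
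\[
-q'-(K_1+K_2)q-2a=\frac{3q}{4s}+2\Lambda(q-1)>\frac{q^2}{2Q}>\frac bQ.
\]
So \eqref{ode} holds whenever $1-\mg\leq1/Q$, and $Q$ does not depend on $\ep$.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{D}: optimality}\label{s3}

\subsection{Barriers}

For a symmetric $2$-tensor $B$ and a unit vector $\nu$, write
\[
B_\nu=B(\nu,\nu),\qquad B_\nu^\perp=\frac{\tr B-B(\nu,\nu)}{n-1}.
\]
The following facts are well known; for the statement on Ricci curvature compare \cite{GVW03}.

\begin{lem}\label{alg}
Let $B\in\Gamma$. Then $B_\nu+\mu B_\nu^\perp>0$ for all $\mu\in[\mg,n-1]$. If $(1,0,\dots,0)\in\partial\Gamma$, then $B^\perp_\nu>0$. If $\mg\leq1$ and $-A_g\in\Gamma$ at a point, then $\Ric_g<0$ there.
\end{lem}

\begin{proof}
The diagonal of $B$ in an orthonormal basis is a convex combination of permutations of its eigenvalues. Averaging further, $(B_\nu,B_\nu^\perp,\dots,B_\nu^\perp)\in\Gamma$. If $B_\nu^\perp>0$, the first claim follows from the definition of $\mg$. If $B_\nu^\perp\leq0$, it follows from $\tr B>0$; in this case also $B_\nu>0$ and $(B_\nu,0,\dots,0)\in\Gamma$, which proves the second claim. For the third, take $\mu=1$ and note that $-\Ric_g(\nu,\nu)=(n-1)(B_\nu+B_\nu^\perp)$ when $B=-A_g$.
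\end{proof}

Fix a background metric $g\in[g_0]$. We call a continuous function $\psi$ on an open subset of $M\setminus\partial M$ a \emph{barrier} if it is touched from above at each point $x$ by a $C^2$ function $\psi_x$ with $W_g[\psi_x](x)\notin\Gamma$. Adding a constant to $\psi_x$ does not change $W_g[\psi_x]$. So \eqref{visc} gives:
\begin{equation}\label{mp}
\text{if $e^{2\phi}g$ solves \eqref{eq} and $\psi$ is a barrier, then $\phi-\psi$ has no local maximum.}
\end{equation}
From now on $\mg<1$. By Lemma \ref{alg}, $W_g[\psi](x)\notin\Gamma$ as soon as $e^{2\psi}g$ has a direction of non-negative Ricci curvature at $x$. We recall that
\begin{equation}\label{ricconf}
\Ric_{e^{2\psi}g}=\Ric_g-(n-2)(\nabla^2\psi-d\psi\otimes d\psi)-\big(\Delta\psi+(n-2)|d\psi|^2\big)g.
\end{equation}

\subsection{The model manifolds}\label{model}

In this subsection and the next, all constants are absolute. Fix an even function $\beta_0\in C_c^\infty((-1,1))$ with $|\beta_0'|\leq1=\beta_0'(\frac12)$. Let $\beta=\eta\beta_0$, where $\eta\in(0,\frac14]$ is chosen below. For large $L$, let $\mathbb T=\R^{n-1}/(4L\mathbb Z)^{n-1}$ and $\omega=\frac\pi{2L}$. On $S_L=[2-L,2+L]\times\mathbb T$ define
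\begin{gather*}
g_1=dt^2+e^{2\beta(t)}dx_1^2+e^{-2\beta(t)}dx_2^2+\sum_{i=3}^{n-1}dx_i^2,\\
g_0=w^{-2}g_1,\qquad w(t)=\big(1+\omega^{-2}\sin^2\omega(t-2)\big)^{1/2}.
\end{gather*}
Since $w$ has period $2L$, both metrics descend to the closed manifold $N_L$ obtained by identifying the two ends of $S_L$.

\begin{lem}\label{geom}
If $\eta$ is small and $L$ is large, then $|\sec_{g_0}|\leq1$, $1\leq w\leq L$ and $|w'|\leq1$. Moreover $(S_L,g_0)$ has totally geodesic boundary and inradius at most $\log L+2$.
\end{lem}

\begin{proof}
Let $(\beta_i)=(\beta,-\beta,0,\dots,0)$. The slices $\{t=\text{const}\}$ have principal curvatures $\kappa_i=w\beta_i'-w'$ with respect to $g_0$. The curvature operator of $g_0$ is diagonal, with eigenvalues $-\kappa_i\kappa_j$ ($i\neq j$) and $-w\kappa_i'-\kappa_i^2$. Where $\beta\equiv0$, these equal
\[
-w'^2=-(1-w^{-2})\cos^2\omega(t-2)\quad\text{and}\quad ww''-w'^2=2w^{-2}\cos^2\omega(t-2)-1,
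\]
and both lie in $[-1,1]$. On $\{|t|\leq1\}$, $w^2$ converges smoothly to $1+(t-2)^2\in[2,10]$ as $L\to\infty$, so the two expressions have limits in $[-\frac9{10},0]$. The terms involving $\beta$ are $O(\eta)$, and the curvature bound follows. The bounds on $w$ and $w'$ are clear, and $w'=0$ on $\partial S_L$. Finally, the inradius is at most
\[
\int_2^{2+L}\frac{dt}w\leq1+\int_1^L\frac{\omega\,ds}{\sin\omega s}=1+\log\cot\frac\omega2\leq\log L+2.\qedhere
\]
\end{proof}

Fix such an $\eta$. We use $g_1$ as the background metric. For $\delta\geq0$, let $t_\delta=1+\frac4{\eta\delta}\in(1,\infty]$, and let $\psi_\delta(t)$ be the continuous even function on $(-t_\delta,t_\delta)$ with $\psi_\delta(0)=0$ and
\[
\psi_\delta'=\begin{cases}\beta'&\text{on }(0,\frac12),\\[2pt] \frac34\eta-\eta^2(t-\frac12)&\text{on }(\frac12,1),\\[2pt] \big(\frac2\eta-\frac\delta2(t-1)\big)^{-1}&\text{on }(1,t_\delta).\end{cases}
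\]

\begin{lem}\label{slab}
If $0\leq\delta\leq1-\mg$, then $\psi_\delta$ is a barrier. In particular, there is no solution on $S_L$ if $1-\mg\geq\frac8{\eta L}$.
\end{lem}

\begin{proof}
Let $\psi=\psi(t)$ and $q=\psi'$. By \eqref{ricconf}, the Ricci tensor of $e^{2\psi}g_1$ satisfies
\[
\Ric(\partial_t,\partial_t)=-(n-1)q'-2\beta'^2,\qquad e^{2\beta}\Ric(\partial_2,\partial_2)=-(q-\beta')'-(n-2)q(q-\beta').
\]
For $\psi=\psi_\delta$, the second expression vanishes on $\{|t|\leq\frac12\}$, and the first is non-negative on $\{\frac12\leq|t|\leq1\}$. On $\{|t|\geq1\}$ the metric $g_1$ is flat and $q'=\frac\delta2q^2$, so $W_{g_1}[\psi_\delta]$ has eigenvalues $\frac12q^2(\delta-1,1,\dots,1)\notin\Gamma$. At $|t|=\frac12$ and $|t|=1$ the derivative of $\psi_\delta$ jumps strictly downwards, so a smooth extension of either adjacent piece touches $\psi_\delta$ from above. Thus $\psi_\delta$ is a barrier.

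For $\delta=\frac8{\eta L}$ we have $t_\delta<L-2$, and $\psi_\delta\to\infty$ as $|t|\to t_\delta$. For any $\phi$ continuous in the interior of $S_L$, the function $\phi-\psi_\delta$ then has a maximum, and \eqref{mp} excludes solutions.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $L=e^{d-4}$, which is large if $C_*$ is. If $h\leq256$, take $M=S_L$; Lemmas \ref{geom} and \ref{slab} give the result. Suppose now that $h>256$.

Let $Z\subset N_L$ be the image of $\{|t-2|\geq L/2\}$. With the metric $g_2=L^{-2}g_1$ it is the flat product $[-\frac12,\frac12]\times\R^{n-1}/(4\mathbb Z)^{n-1}$. We use coordinates $(s,y)$ on it, with $\{s=0\}$ the image of $\partial S_L$, and measure distances in $Z$ with $g_2$. Let $P$ be a maximal $1$-separated subset of $\{s=0\}$, and define
\[
M=N_L\setminus\bigcup_{z\in P}B(z,2/h).
\]
On $Z$ we have $g_0=v^{-2}g_2$ with $v=w/L\leq1$ and $|dv|_{g_2}\leq1$. So the principal curvatures of $\partial M$ with respect to $g_0$ are at most $\frac h2+1\leq h$ in absolute value. Also $v\geq2/\pi$ on $\{s=0\}$, so the inradius is at most $\log L+2+\frac\pi2\leq d$. Thus $(M,g_0)\in\mathcal C^n(d,h)$.

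Suppose that $e^{2\phi}g_1$ solves \eqref{eq}, and set
\[
m=\max\{\phi(x):x\in Z,\ \dist(x,P)\geq\tfrac18\},\qquad J=\eta L/16.
\]

\noindent\textbf{Step 1:} \textit{$\phi\leq m-J$ on $\partial Z$.}

By \eqref{mp}, the maximum of $\phi-\psi_0$ over $\{|t-2|\leq3L/4\}$ is attained on its boundary $\{|s|=\frac14\}$, where $\phi\leq m$. On that boundary $|t|\geq\frac{3L}4-2$, while on $\partial Z$ we have $1\leq|t|\leq\frac L2+2$. Since $\psi_0'=\frac\eta2$ for $t>1$, we get $\phi\leq m-\frac\eta2(\frac L4-4)\leq m-J$ on $\partial Z$.\medskip

\noindent\textbf{Step 2:} \textit{There is an absolute $c_1>0$ such that $\phi\leq m-2c_1J$ at all points of $Z$ at distance at least $\frac14$ from $P$.}

We use a barrier of Hopf type. Let $(s_0,y_0)$ be such a point. We assume $s_0\geq0$, the other case being symmetric. Put
\[
\xi=s-s_0+\tfrac1{16}-256|y-y_0|^2,\qquad\Omega=\{\xi\geq0,\ s\leq\tfrac12\}.
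\]
On $\Omega$ we have $\xi<1$, $s\geq s_0-\frac1{16}$ and $|y-y_0|\leq\frac3{64}$. So $\Omega$ lies within $\frac18$ of the segment $[s_0,\frac12]\times\{y_0\}$, whose distance from $P$ is at least $\frac14$. Hence $\phi\leq m$ on $\Omega$. Let
\[
\psi=m-Je^{-\Lambda}(e^{\Lambda\xi}-1),\qquad\Lambda=1024.
\]
By Step 1, $\phi\leq\psi$ on $\partial\Omega$. By \eqref{ricconf}, the Ricci curvature of $e^{2\psi}g_2$ in the direction $\nu=\nabla\xi/|\nabla\xi|$ is a positive multiple of
\[
(n-1)\Lambda|\nabla\xi|^2+\Delta\xi+(n-2)\nabla^2\xi(\nu,\nu)\geq1024(n-1)-512(2n-3)>0.
\]
Thus $\psi$ is a barrier and $\phi\leq\psi$ on $\Omega$. Evaluating at $(s_0,y_0)$, where $\xi=\frac1{16}$, proves the claim.\medskip

\noindent\textbf{Step 3:} \textit{Conclusion.}

By Step 2, the value $m$ is attained at a point $x_1$ with $\frac18\leq|x_1-z|<\frac14$ for some $z\in P$. Let
\[
c_0=c_1J,\qquad T=\log(h/16)\geq\max\{2,\tfrac14(1+\log h)\}.
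\]
We may assume that $L$ is so large that $c_0\geq4$. Put $\tau=-\log(4|x-z|)$. The closed annulus $\{0\leq\tau\leq T\}$ has inner radius $4/h$, so it lies in the interior of $M$. On $\{0\leq\tau<T\}$ let
\[
\psi=-c_0T\log(1-\tau/T),\qquad c=\frac{d\psi}{d\tau}=\frac{c_0T}{T-\tau}.
\]
The eigenvalues of $|x-z|^2W_{g_2}[\psi]$ are $(c'-b,b,\dots,b)$, where
\[
b=\tfrac12c(c-2)\geq\tfrac14c^2,\qquad c'=\frac{c^2}{c_0T}.
\]
So $\psi$ is a barrier if $1-\mg\geq4/(c_0T)$. On $\{\tau=0\}$ we have $\phi-\psi\leq m-2c_0$. At $x_1$ we have $\tau<1\leq T/2$, so $\phi-\psi>m-2c_0$. Finally $\phi-\psi\to-\infty$ as $\tau\to T$. Hence $\phi-\psi$ has an interior maximum, and \eqref{mp} forces
\[
1-\mg<\frac4{c_0T}\leq\frac{256e^4}{c_1\eta}\cdot\frac{e^{-d}}{1+\log h}.
\]
This proves Theorem \ref{B}.\qed

\subsection{Proof of Theorem \ref{D}}

\textit{Part (a).} The manifold $(S_L,g_0)$ has $|\sec|\leq1$. Its boundary consists of two totally geodesic flat cubic tori with side length in $[4,2\pi]$. Its boundary injectivity radius is $\int_2^{2+L}w^{-1}dt\geq1$, and its diameter is at most $4\log L+C(n)$. Since $|w'|\leq1$ and $w\leq L$, the unit ball about a point $(t,x)\in N_L$ contains an embedded coordinate cube of side $c(n)w(t)$, and so has volume at least $c'(n)>0$. By \cite{CGT82}, this and the curvature bound give a lower bound for the injectivity radius depending only on $n$.

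Consequently there is $\Lambda=\Lambda(n,R_0,i_0)$ such that
\[
(S_L,\Lambda^2g_0)\in\mathcal M^n_\sigma\big(R_0,i_0,0,5\Lambda\log L\big)
\]
for all large $L$. Take $L=e^{d_0/(5\Lambda)}$ and apply Lemma \ref{slab}.\medskip

\textit{Part (b).} In dimension three the Ricci bound is a sectional curvature bound. The Gauss equation $|\II|^2=R_M-2\Ric(\nu,\nu)+H^2-R_{\partial M}$, with $\nu$ the unit normal, bounds $\II$ in terms of $R_0$ and $S_0$. Now rescale and apply Theorem \ref{A}.\medskip

\textit{Part (c).} Let
\[
\Gamma=\{\lambda:\lambda_i+\mu\lambda_j>0\text{ for all }i\neq j\},\qquad f(\lambda)=\frac1{1+\mu}\prod_{i\neq j}(\lambda_i+\mu\lambda_j)^{\frac1{n(n-1)}}.
\]
This pair satisfies \eqref{c1}--\eqref{c3}, and $\mg=\mu$.

Let $X$ be the simply connected Atiyah--Hitchin manifold \cite{AH88}. It is a complete Ricci-flat four-manifold with metric $dr^2+\sum_{i=1}^3a_i(r)^2\vartheta_i^2$, where $r$ is the distance to a minimal two-sphere and the $\vartheta_i$ form an invariant coframe on the level sets. Its curvature is $O(r^{-3})$. After scaling, the principal curvatures $\kappa_i=a_i'/a_i$ satisfy
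\begin{equation}\label{AH}
r^{-1}>\kappa_1>\kappa_3>-\kappa_2>0\quad\text{for }r>0,\qquad\kappa_3(0)=-\kappa_2(0)=\tfrac12;
\end{equation}
see Tsai \& Wang \cite[Sections 2.1 and 3.2]{TW}. For $R\geq1$, let $M_R$ be the product of $\{r\leq R\}\subset X$ with a fixed flat $(n-4)$-torus. Multiplying its metric by $R^{-2}$ gives a Ricci-flat manifold whose boundary has constant mean curvature. Its diameter and $|\II|$ are bounded independently of $R$, and by the Gauss equation so is $|\Ric_{\partial M}|$. It remains to show that there is no solution on $M_R$ for large $R$.

By \eqref{AH} there are $r_1,\gamma>0$ such that $\kappa_2+\mu\kappa_3\leq-\gamma$ on $[0,r_1]$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$ and equal to $1$ on $[r_1,\infty)$. Define $\psi(r)$ on $[0,R_1)$ by $\psi(0)=0$ and
\[
\psi'=q=\frac{2\chi(r)}{(1-\mu)(R_1-r)},
\]
with $R_1>r_1$ so large that $q\leq\gamma$ on $[0,r_1]$. In the unscaled metric, $W[\psi]$ vanishes near $\{r=0\}$. Elsewhere its eigenvalues include $\lambda_0=q'-\frac12q^2$ and $\lambda_i=\frac12q^2+q\kappa_i$, and
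\[
\lambda_2+\mu\lambda_3\leq q^2-\gamma q\leq0\quad\text{for }r\leq r_1,\qquad\lambda_0+\mu\lambda_2=\mu q\kappa_2<0\quad\text{for }r\geq r_1.
\]
So $\psi$ is a barrier, and $\psi\to\infty$ as $r\to R_1$. By \eqref{mp} there is no solution when $R>R_1$.\qed

\section{Proof of Theorem \ref{E}: domains in closed manifolds}\label{s4}

\subsection{The complement of a small ball}

The existence statement in part (a) is Theorem \ref{A}, applied after a fixed scaling with $h=O(1/\ep)$. We prove the non-existence statement.

Choose $g\in[g_0]$ with normal coordinates $x$ at $p$ in which $\det g=1$ (conformal normal coordinates \cite{LP87,Gun93}). With $r=|x|$ one has $\Delta r=\frac{n-1}r$, and both $R_g$ and $\Ric_g(\partial_r,\partial_r)$ are $O(r^2)$. Put $\tau=-\log r$ and $\nu=\partial_r$. If $\psi=\psi(\tau)$, $c=\psi'$, $b=\frac12c(c-2)$ and $B=r^2W_g[\psi]$, it follows that
\begin{equation}\label{rad}
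|B_\nu-(c'-b)|\leq Ke^{-4\tau},\qquad|B_\nu^\perp-b|\leq Ke^{-4\tau}
\end{equation}
near $p$, with $K$ independent of $\psi$.

Suppose that $e^{2\phi}g$ solves \eqref{eq} on $M=N\setminus B_\ep(p)$, with $\mg<1$. Define
\[
m(\tau)=\max_{\{r=e^{-\tau}\}}(\phi-2\tau).
\]
All constants below depend only on $(N,g_0,p)$. Each estimate holds as long as the spheres involved lie in the interior of $M$.\medskip

\noindent\textbf{Step 1:} \textit{$m(\tau)\leq m(\tau+2)+Ce^{-4\tau}$ for all large $\tau$.}

Since the Yamabe invariant is positive, the conformal Laplacian of $g$ has a positive Green's function $G=r^{2-n}(1+o(1))$ with pole at $p$. The metric $G^{4/(n-2)}g$ is scalar-flat, so $\frac2{n-2}\log G=2\tau+o(1)$ is a barrier. Applying \eqref{mp} on the complement of $\{r<e^{-\tau_1}\}$ gives
\begin{equation}\label{green}
m(\tau_1)\geq m(\tau_1-1)-\tfrac12\quad\text{for all large }\tau_1.
\end{equation}
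Let $\bar c=2-2Ke^{-4(\tau_1-1)}$. Choose a smooth $\psi(\tau)$ on $[\tau_1-1,\tau_1+2]$ such that $1\leq\psi'\leq\bar c$, $\psi'=\bar c$ on $[\tau_1,\tau_1+2]$, and $\psi(\tau_1)-\psi(\tau_1-1)<\frac32$. Then $b\leq-Ke^{-4(\tau_1-1)}$, so $B_\nu^\perp\leq0$ by \eqref{rad}. Since $(1,0,\dots,0)\in\partial\Gamma$, Lemma \ref{alg} shows that $\psi$ is a barrier. Hence $m+2\tau-\psi$ attains its maximum at an endpoint. By \eqref{green} it is larger at $\tau_1$ than at $\tau_1-1$, so the maximum is at $\tau_1+2$. This gives $m(\tau_1)\leq m(\tau_1+2)+2(2-\bar c)$, as claimed.\medskip

\noindent\textbf{Step 2:} \textit{There are $\tau_*$ and $\gamma>0$ with $Ke^{-4\tau_*}\leq\gamma$ and $m(\tau_*+1)\geq m(\tau_*)+3\gamma$.}

For small $t>0$, let $g^{(t)}$ be the metric $t^2r^{-4}g$, written in the coordinates $y=tx/|x|^2$ on the annulus $\mathcal A=\{1\leq|y|\leq e^2\}$. It extends smoothly in $(t,y)$ to $t=0$, where it is Euclidean.

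We claim that the Taylor expansion of $A_{g^{(t)}}$ in $t$ has a non-zero term of order $j\leq3$. Otherwise $A_{g^{(t)}}=O(t^4)$ in $C^1(\mathcal A)$. The Cotton tensor of $r^{-4}g$ then has components $O(t^4)$ in the coordinates $y$, hence $O(r)$ in the coordinates $x$. By the conformal transformation law, this tensor equals
\[
\mathrm{Cotton}_g\pm2r^{-1}\mathrm{Weyl}_g(\partial_r,\cdot,\cdot,\cdot),
\]
the sign depending on conventions. So the Weyl tensor vanishes at $p$, and if $n=3$ so does the Cotton tensor. This contradicts the hypothesis. Thus
\[
-A_{g^{(t)}}=t^jE+O(t^{j+1}),\qquad1\leq j\leq3,\quad E\not\equiv0.
\]
By \eqref{rad} with $c=2$, the $g^{(t)}$-trace of $A_{g^{(t)}}$ is $O(t^4)$. So $E$ is trace-free.

Choose a ball $U$ compactly contained in the interior of $\mathcal A$ such that $E\neq0$ on $\overline U$, and a non-zero $\chi\in C_c^\infty(U)$ with $\chi\geq0$. Solve the Euclidean Dirichlet problem
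\[
\Delta\zeta=\chi-\gamma_0\ \text{ in }\mathcal A,\qquad\zeta=0\ \text{ on }\partial\mathcal A.
\]
For small $\gamma_0>0$, the strong maximum principle and continuity give $\zeta<0$ on $\{|y|=e\}$. After multiplying $\zeta$ by a small positive constant, the matrix
\[
(n-2)(E+\nabla^2\zeta)+(\Delta\zeta)I
\]
has a negative eigenvalue at every point of $\mathcal A$. On $\overline U$ this is because $E$ is trace-free and non-zero, and outside $U$ it is because the trace is negative. The Ricci tensor of $e^{2t^j\zeta}g^{(t)}$ is $-t^j$ times this matrix, up to $o(t^j)$. So for small $t$, the function $2\tau+t^j\zeta$ is a barrier with respect to $g$.

Let $\tau_*=1-\log t$, so that $\mathcal A=\{|\tau-\tau_*|\leq1\}$. By \eqref{mp} and Step 1, for some $c_2>0$,
\[
m(\tau_*)\leq\max\{m(\tau_*-1),m(\tau_*+1)\}-c_2t^j\leq m(\tau_*+1)+Ct^4-c_2t^j.
\]
Since $j\leq3$, the claim follows on fixing $t$ small and setting $\gamma=c_2t^j/6$.\medskip

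\noindent\textbf{Step 3:} \textit{Conclusion.}

Let $T=\frac12|\log\ep|$. For small $\ep$ we have $T\geq2$, and the complement of $\{r<e^{-\tau_*-T}\}$ lies in the interior of $M$. Define $\psi$ on $[\tau_*,\tau_*+T)$ by $\psi(\tau_*)=0$ and
\[
\psi'=c=2+\pi_0+\tfrac12Ke^{-4\tau},\qquad\pi_0(\tau)=\frac{\gamma T}{T-(\tau-\tau_*)}.
\]
Then $c'=\pi_0^2/(\gamma T)-2Ke^{-4\tau}$ and $b\geq\frac12\pi_0^2$. By \eqref{rad},
\[
B_\nu+\mg B_\nu^\perp\leq\pi_0^2\Big(\frac1{\gamma T}-\frac{1-\mg}2\Big).
\]
So $\psi$ is a barrier if $1-\mg\geq2/(\gamma T)$. On $[\tau_*,\tau_*+1]$ we have $c<2+3\gamma$. By Step 2, $m+2\tau-\psi$ is therefore larger at $\tau_*+1$ than at $\tau_*$. It tends to $-\infty$ as $\tau\to\tau_*+T$, so $\phi-\psi$ has an interior maximum. By \eqref{mp},
\[
1-\mg<\frac2{\gamma T}=\frac4{\gamma|\log\ep|}.
\]
This proves part (a).

\subsection{The locally conformally flat case}

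If $g_0$ is not locally conformally flat, the Weyl--Schouten theorem provides a point $p$ as in part (a). Given $\mg<1$, there is then no solution on $N\setminus B_\ep(p)$ for small $\ep$.

Conversely, let $g_0$ be locally conformally flat. We use the Liouville theorem of Schoen \& Yau \cite{SY88}, completed in \cite{LUY,CL24}: a conformal map to $\mathbb S^n$ from a complete $n$-manifold of non-negative scalar curvature is injective. Applied to the developing map, it shows that $N$ is conformal to $\Omega/\mathcal G$, where $\Omega\subset\mathbb S^n$ is open and the deck group $\mathcal G$ consists of M\"obius transformations.

We now use hyperbolic metrics on exteriors of balls, as is customary for Euclidean domains. Choose a closed round ball $D\subset\Omega$ which projects injectively into $N\setminus M$. For $\gamma\in\mathcal G$, let $g_\gamma$ be the complete conformal metric of curvature $-1$ on $\mathbb S^n\setminus\gamma D$. It satisfies $-A_{g_\gamma}=\frac12g_\gamma$. On the preimage $\widetilde M\subset\Omega$ of $M$, consider $\sup_\gamma g_\gamma$.

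The round balls $\gamma D$ are disjoint, so only finitely many have radius above any given positive number. Each compact subset of $\widetilde M$ is at positive distance from their union, so on such a set $g_\gamma\to0$ uniformly as $\gamma$ leaves finite subsets of $\mathcal G$. The supremum is therefore locally a maximum of finitely many $g_\gamma$. It is continuous and $\mathcal G$-invariant, and it satisfies $f\geq\frac12$ in the viscosity sense, because a test function touching it from above also touches some $g_\gamma$ from above. It descends to $M$, and Theorem \ref{DNthm} completes the proof of part (b).\qed

\end{document}
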